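\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Longrightarrow}
\newcommand{\Tos}{\overset{*}{\Longrightarrow}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\Le}{{\vdash}}
\newcommand{\Ri}{{\dashv}}
\newcommand{\lt}{{\triangleleft}}
\newcommand{\rt}{{\triangleright}}
\newcommand{\gl}{\overleftarrow{g}}
\newcommand{\gr}{\overrightarrow{g}}
\newcommand{\tl}{\overleftarrow{t}}
\newcommand{\tr}{\overrightarrow{t}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Convergent rewriting systems and commuting actions}
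\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an old open problem whether every finitely generated monoid with decidable word problem embeds in a monoid with a finite convergent presentation. We do not solve this problem in general. We solve it, positively, for monoids whose defining relations have the shape of machine instructions. This follows from a construction which realises arbitrary commuting computable left and right actions of free monoids by a finite convergent string rewriting system. For an arbitrary monoid $M$ with decidable word problem we obtain an element $z$, commuting with the generators, such that $uz=vz$ precisely when $u=v$ in $M$. We also show that no effective criterion for confluence applies to all finite convergent systems.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A monoid defined by a finite convergent (that is, confluent and terminating) string rewriting system has decidable word problem. Bauer and Otto \cite{BO} showed that this word problem may be arbitrarily hard, so there is no bound on complexity which prevents a converse. Nevertheless the converse is false: Squier \cite{Sq} found finitely presented monoids with decidable word problem which violate a homological condition satisfied by all monoids with finite convergent presentations. Decidability passes to finitely generated submonoids and Squier's condition does not. One is therefore led to the following question, which goes back to the work of Bauer \cite{Ba}. We refer to \cite{OK} for a survey of the area.

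\begin{problem}\label{pb:bauer}
Does every finitely generated monoid with decidable word problem embed in a monoid with a finite convergent presentation?
\end{problem}

The answer is positive if the notion of rewriting is changed. Bauer \cite{Ba} uses two systems, the second of which is started only when the first has finished. Dei{\ss} \cite{De} uses conditional rules. Bergstra and Tucker \cite{BT} specify every computable algebra by a convergent term rewriting system with hidden functions, but the laws of the algebra are then obtained for ground terms only. For groups, a recent preprint \cite{OA} shows that decidable word problem implies embeddability in a group of type $F_\infty$, so that Squier's condition is no obstacle to embedding.

The difficulty with ordinary string rewriting appears already in a simple situation. Suppose that a word stores an element $x$ and that letters arriving at its ends are to act on $x$. If letters arrive at one end only then they can be handled, one after another, by a Turing machine, as in \cite{BO}, and there are no critical pairs. (Rewriting for one-sided actions is studied in \cite{BH}.) If $a$ arrives on the left and $b$ on the right then the system may compute $(ax)b$ or $a(xb)$. The results agree, but in a finite system this agreement has to follow from finitely many critical pairs. Each of these involves a bounded number of letters, and must be resolved without looking at $x$.

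In this paper we overcome this difficulty. Our main result, Theorem \ref{thm:main}, is that any two commuting computable actions can be realised in this way by a finite convergent system. To our knowledge this was not known. It has the following consequences.
\begin{enumerate}[1)]
\item Problem \ref{pb:bauer} has a positive solution for \emph{machine monoids} (Theorem \ref{thm:machine}). These are the monoids defined by relations $uqv=u'q'v'$, possibly infinitely many, where $q,q'$ are state letters and the letters to the left and right of them come from two disjoint alphabets.
\item Every finitely generated monoid with decidable word problem embeds, together with the left and right multiplications by its generators, in a monoid with a finite convergent presentation (Corollary \ref{cor:central}).
\item No recursively enumerable class of confluent systems contains all finite convergent systems (Theorem \ref{thm:criteria}). Confluence of term rewriting systems is known to be undecidable, even in the presence of local confluence \cite{GMOZ}. The point here is that the systems which escape the criterion are terminating.
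\end{enumerate}
The embedding in 2) is not a homomorphism, since the product of any two elements of its image is zero. Thus Problem \ref{pb:bauer} remains open in general.

The idea of the construction is as follows. The letters $a$ and $b$ each send a runner along the word, and the runners turn round at its ends. The runner which catches the other from behind decides which letter acts first. This is locally confluent, but the chase may go on for ever. We therefore make one of the runners work as it goes: it carries both possible outcomes forward, until they become equal and the chase can be called off. Local confluence then holds whether or not the actions commute, and commutation is used only to prove termination. The worker keeps a record of its steps, as in the reversible machines of Bennett \cite{Be}, and this is used to dispose of words which do not come from a real computation.

In Section \ref{sec:rewrite} we fix notation and state the main theorem. The runners are described in Section \ref{sec:basic} and the worker in Section \ref{sec:capsules}. Convergence is proved in Section \ref{sec:convergence}, and Section \ref{sec:applications} contains the applications.

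\section{Rewriting techniques}\label{sec:rewrite}

\subsection{Basics}

We follow \cite{BookOtto}. The empty word is denoted by $\eps$. Given a string rewriting system $S$ we write $u\ell v\To urv$ if $\ell\to r$ is a rule of $S$, and $\Tos$ for the reflexive and transitive closure of $\To$. Two words are \emph{joinable} if they have a common descendant. A \emph{critical word} is a word covered by two overlapping occurrences of left-hand sides. It \emph{resolves} if the two words obtained by applying the corresponding rules are joinable. A system is locally confluent if and only if all its critical words resolve, and a terminating, locally confluent system is convergent.

\subsection{Typed systems}

It is convenient to be able to ignore words of the wrong shape. We use the familiar device of presenting a category and adjoining a zero.

\begin{definition}
A \emph{typed system} consists of a finite alphabet $\Sigma$, a finite set of \emph{types}, a partial map $p\mapsto p\cdot x$ on types for each $x\in\Sigma$, and finitely many rules $\ell\to r$ with $\ell\in\Sigma^+$ and $r\in\Sigma^+\cup\{0\}$. We require that $p\cdot r=p\cdot\ell$ whenever $r\neq0$ and $p\cdot\ell$ is defined. A word $w$ is \emph{admissible} if $p\cdot w$ is defined for some $p$.
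\end{definition}

When resolving critical words we identify every word containing $0$ with $0$. We call a typed system \emph{terminating} if the rules with $r\neq0$ allow no infinite derivation from an admissible word.

A typed system $S$ gives an ordinary finite system $S^\sharp$. Its letters are $0$ and the pairs $(p,x)$ such that $p\cdot x$ is defined, viewed as edges from $p$ to $p\cdot x$. Its rules are the lifts of the rules of $S$ to paths, and the rules $yy'\to0$ for all letters $y,y'$ such that $yy'$ is not a path.

\begin{lemma}\label{lem:types}
If all admissible critical words of $S$ resolve then $S^\sharp$ is locally confluent. If $S$ is terminating then so is $S^\sharp$.
\end{lemma}

\begin{proof}
A lifted rule replaces a path by $0$ or by a non-empty path with the same ends. So if a critical word is not a path then neither are its two descendants, and both reduce to $0$. If it is a path then we lift its resolution in $S$.

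Suppose that $S$ is terminating. A derivation from a factor of a word gives a derivation from the word itself. Hence rewriting and passing to proper factors generate a well-founded order on paths. Every rule of $S^\sharp$ other than $00\to0$ decreases the multiset of maximal paths occurring in a word.
\end{proof}

\subsection{The main theorem}

Let $A$, $B$ and $C$ be finite sets, where $A$ and $B$ need not be disjoint. Let $\lambda_a$, for $a\in A$, and $\mu_b$, for $b\in B$, be total recursive maps from $C^*$ to $C^*$.

\begin{theorem}\label{thm:main}
From machines for these maps one can construct a finite string rewriting system, whose alphabet contains $A\cup B$ and a zero $0$, and distinct irreducible words $\theta(w)\neq 0$, for $w\in C^*$, with the following properties.
\begin{enumerate}[1)]
\item The system is locally confluent.
\item $a\,\theta(w)\Tos\theta(\lambda_a(w))$ and $\theta(w)\,b\Tos\theta(\mu_b(w))$, for $a\in A$ and $b\in B$.
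\item If $\lambda_a\mu_b=\mu_b\lambda_a$, for all $a\in A$ and $b\in B$, then the system is convergent.
\item Words over $A\cup B$ are irreducible. If $A\cap B\neq\emptyset$ then $\theta(w)\theta(w')\Tos0$. If $A\cap B=\emptyset$ then the formal products of letters of $A\cup B$ and words $\theta(w)$ which have no factor $a\,\theta(w)$ or $\theta(w)\,b$ are distinct irreducible words.
\end{enumerate}
\end{theorem}

The proof occupies the next three sections. Throughout, $\lambda_\eps$ and $\mu_\eps$ denote the identity map.

\section{The basic system}\label{sec:basic}

We define a typed system $S_0$ over an alphabet $\Sigma_0$. The types are $\ty L,\ty R$ and the five \emph{inner} types $\ty I,\ty F,\ty G,\ty H,\ty T$. The letters, their partial maps and their \emph{weights} are given in the table below, where $a\in A$ and $b\in B$. The \emph{cells} are the letters of $C$ and the work symbols of a Turing machine, and the \emph{heads} are the states of this machine.
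\[
\begin{array}{l|l|c||l|l|c}
\text{letter}&\text{map}&\text{weight}&\text{letter}&\text{map}&\text{weight}\\ \hline
a_L&\ty L\mapsto\ty L&7& f&\ty F\mapsto\ty I,\ \ty H\mapsto\ty G&3\\
b_R&\ty R\mapsto\ty R&7& \gl&\ty I\mapsto\ty G,\ \ty F\mapsto\ty H&6\\
\Le&\ty L\mapsto\ty I&0& \gr&\ty F\mapsto\ty H&5\\
\Le_a&\ty L\mapsto\ty F&3& m_L&\ty F\mapsto\ty G&0\\
\Le_*&\ty L\mapsto\ty T&0& m_R&\ty F\mapsto\ty G&7\\
\Ri&\ty I\mapsto\ty R&0& k&\ty I\mapsto\ty G&1\\
\Ri_b,\ \Ri_\eps&\ty G\mapsto\ty R&0& \text{heads}&\ty T\mapsto\ty G&2\\
&&&\text{cells}&\text{identity on inner types}&0
\end{array}
\]

The first rules of $S_0$ are those of a deterministic Turing machine working between the end markers $\Le_*$ and $\Ri_b$ or $\Ri_\eps$. Each left-hand side consists of a head and a neighbouring cell or end marker, and a given head always looks to the same side. Each right-hand side contains one head, except in the final rule, which has the form $\Le_*h\to\Le k$. There are initial heads $h_a$ such that
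\[
\Le_*\,h_a\,w\,\Ri_b\ \Tos\ \Le\,k\,\lambda_a(\mu_b(w))\,\Ri_\eps
\qquad(w\in C^*,\ a\in A\cup\{\eps\},\ b\in B\cup\{\eps\}).
\]
We choose a machine which halts from every configuration. That every total recursive function has such a machine is a theorem of Davis \cite{Da}, and the construction is effective. (Keep the input on a track of its own. In round $n$ clear the work track and simulate $n$ steps of the given machine. From any configuration the current round ends, and all later rounds are correct for the word on the input track.)

The remaining rules are the following, where $a\in A$, $b\in B$ and $c\in C$.
\begin{gather}
a_L\,\Le\to\Le_a\,f,\qquad \Ri\,b_R\to\gl\,\Ri_b,\label{r:launch}\\
xc\to cx\quad(x=f,\gr,k),\qquad cx\to xc\quad(x=\gl,m_L,m_R),\qquad f\gl\to\gl f,\label{r:move}\\
f\,\Ri\to m_L\,\Ri_\eps,\qquad \Le\,\gl\to\Le_*\,h_\eps,\qquad \Le_a\,\gl\to\Le_a\,\gr,\qquad \gr f\to m_R,\label{r:arrive}\\
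\Le_a\,m_L\to\Le_*\,h_a,\qquad \Le_a\,m_R\to a_L\,\Le_*\,h_\eps,\qquad k\,\Ri_\eps\to\Ri.\label{r:start}
\end{gather}
Thus $f$ and $g$ are the runners of $a$ and $b$. The messages $m_L$ and $m_R$ say that the left or the right letter, respectively, is to act first. The two sides of each rule of $S_0$ induce the same partial map on types, with the same domain. We have
\begin{equation}\label{eq:act}
a_L\,\Le\,w\,\Ri\Tos\Le\,\lambda_a(w)\,\Ri,\qquad
\Le\,w\,\Ri\,b_R\Tos\Le\,\mu_b(w)\,\Ri.
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[1)]
\item No rule of $S_0$ increases weight, and $S_0$ is terminating.
\item The admissible critical words of $S_0$ are $fc\gl$, $\gr fc$, $a_L\Le\gl$ and $f\Ri b_R$. Those of the first three kinds resolve.
\item For $w\in C^*$, the words $\Le_a\,w\,m_R\,\Ri_b$ and $\Le_a\,w\,m_L\,\Ri_\eps\,b_R$ have unique irreducible descendants, namely $\Le\,\lambda_a(\mu_b(w))\,\Ri$ and $\Le\,\mu_b(\lambda_a(w))\,\Ri$.
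\end{enumerate}
\end{lemma}

\begin{proof}
1) The rules \eqref{r:move} and the non-final machine rules preserve weight, and all others decrease it. The rules \eqref{r:move} terminate. An admissible word contains at most one head, and if it contains one then no rule \eqref{r:move} applies. The machine halts from every configuration.

2) The middle letter of a critical word is a cell, $f$, $\Le$ or $\Ri$. If it is a cell then the first letter is $f$, $\gr$, $k$ or a head, the last is $\gl$, $m_L$, $m_R$ or a head, and the types allow only $fc\gl$. If it is $f$ then the first letter is $\gr$, and the types exclude $\gl$ and $\Ri$ as last letter. The words $fc\gl$ and $\gr fc$ resolve to $\gl cf$ and $m_Rc$. For the third word we have
\[
\Le_af\gl\To\Le_a\gl f\To\Le_a\gr f\To\Le_am_R\To a_L\Le_*h_\eps .
\]

3) The stated words are irreducible descendants, by \eqref{r:move}, \eqref{r:start} and \eqref{eq:act}. Descendants of the first word contain none of $\gl,\gr,b_R$, and descendants of the second contain neither $f$ nor $a_L$. So they contain no critical word, and uniqueness follows from 1).
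\end{proof}

The critical word $f\Ri b_R$ leads to $m_L\Ri_\eps b_R$ and to $\gl f\Ri_b$. To resolve it we must let $f$ turn round at $\Ri_b$ and catch $\gl$. At this moment $f$ will be replaced by the worker.

\section{Capsules}\label{sec:capsules}

\subsection{The worker}

The worker is a letter which sweeps to and fro along a tape with two tracks. Each \emph{tape letter} $d$ has two \emph{readings} $\rho_0(d),\rho_1(d)\in\Sigma_0^*$. The tape letters are
\begin{itemize}
\item \emph{copies} $\tilde x$ of the letters $x\in C$ and $x=\Le_a$ ($a\in A$), with both readings $x$;
\item \emph{pairs} $(x_0,x_1)$, where $x_i\in\Sigma_0\cup\{\eps\}$, with readings $x_0$ and $x_1$;
\item two \emph{bits}, a \emph{marker} $\#$ and the \emph{ends} $\lt,\rt$, all with empty readings.
\end{itemize}
Tape letters other than the ends are called \emph{interior}. Each worker faces either left or right. A \emph{worker rule} has one of the forms
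\begin{equation}\label{r:worker}
qd\to vq',\qquad q\rt\to q'v\rt,\qquad dq\to q'v,\qquad \lt q\to\lt vq',
\end{equation}
or has one of these left-hand sides and right-hand side $0$. Here $d$ is interior and $v$ is a word of interior letters. The worker $q$ faces right in the first two forms and left in the others, and $q'$ faces away from $v$. There will be at most one rule for each left-hand side.

We define first the \emph{forward} workers. These are the states of a finite control, which may hold letters of $\Sigma_0$, so they too have two readings. Among them are a left facing worker $q_0$ and right facing workers $\yes$ and $\no$, all with empty readings.

The letters $\lt$, $\#$ and $\yes$ are called \emph{switches}. For a word $z$ of tape letters and forward workers, $\rho_0(z)$ is the product of the readings $\rho_0$ of its letters. The word $\rho_1(z)$ is the product of the readings $\rho_1$, except that $\rho_0$ is used for all letters to the left of the last switch, if there is one. So the two readings of $z$ agree, by definition, up to the last switch.

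The forward rules make the worker behave as follows. On a sweep to the left it holds nothing and changes nothing. The worker $q_0$ makes the first such sweep. It has rules only for copies and for $\lt$, and no other forward worker turns into $q_0$. The sweeps to the right come in three stages, and pass over bits.
\begin{enumerate}[I.]
\item \emph{Rewriting.} Copies are treated as pairs. On each track the worker holds the last letter it has seen. The first time in the sweep that this letter and the next one on the same track form a left-hand side of $S_0$, it applies the rule, inserting pairs as needed. Stage I ends after a sweep in which no rule is applied.
\item \emph{Alignment.} The worker holds the last pair it has seen. If a track is empty in this pair and occupied in the next then it moves the letter to the left. Stage II ends after a sweep in which nothing is moved.
\item \emph{Comparison.} The worker leaves $\lt$ as $\yes$. We put $\yes\,d\to d\,\yes$ if $d\neq\#$ and $\rho_0(d)=\rho_1(d)$, and $\yes\,d\to\#\,d\,\no$ otherwise. Also $\no\,d\to d\,\no$.
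\end{enumerate}
In stages I and II the worker writes down what it holds when it reaches $\rt$. If it meets $\#$ then it writes down what it holds, passes $\#$ and becomes $\no$. There are no forward rules for $\yes\,\rt$ and $\no\,\rt$.

Finally we add a record. Give each forward rule, and each $b\in B$, its own \emph{name}, a word of bits, all names having the same length, at least $2$. Modify each forward rule by inserting its name in $v$, next to $q'$. For $b\in B$, with name $n_b$, define the \emph{start word}
\[
\sigma_b=q_0\;n_b\;(m_R,m_L)\,(\Ri_b,\Ri_\eps)\,(\eps,b_R)\;\rt .
\]
Its readings are $\rho_0(\sigma_b)=m_R\Ri_b$ and $\rho_1(\sigma_b)=m_L\Ri_\eps b_R$: the two possible outcomes of the chase.

\subsection{Running backwards}

Call a word an \emph{output} if it is a start word or the right-hand side of a forward rule. An output has its worker at one end, and is determined by the name next to this worker. The \emph{backward} workers are the following letters $[z]$.
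\begin{itemize}
\item For each forward worker $q$ there is a worker $[q]$, facing the opposite way.
\item If $z$ is a proper factor of an output and contains its worker $q$, then there is a worker $[z]$, facing the same way as $[q]$.
\end{itemize}
Let $d$ be a tape letter in front of $[z]$, as in \eqref{r:worker}, and let $z'$ be the word $zd$ or $dz$ formed by $z$ and $d$. The \emph{backward rule} for $[z]$ and $d$ has as right-hand side
\begin{enumerate}[i)]
\item $[z']$, if $z'$ is a proper factor of an output;
\item $\ell$, with its worker $q$ replaced by $[q]$, if $\ell\to z'$ is a forward rule;
\item $\sigma_b$, if $z'=\sigma_b$ (we call this rule a \emph{restart});
\item $0$, otherwise.
\end{enumerate}
We add the rule $\no\,\rt\to[\no]\,\rt$. This completes the list of worker rules. They all have the form \eqref{r:worker} or right-hand side $0$. Every left-hand side allowed in \eqref{r:worker} has a rule, except for $\yes\,\rt$ and for $dq_0$ with $d$ an interior letter which is not a copy.

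In computing readings, and in looking for switches, we treat $[z]$ as the word $z$. The construction gives the following property of every worker rule $\ell\to r$ with $r\neq0$.
\begin{quote}
(W)\quad Either both or neither of $\ell$ and $r$ contain a switch. For $i=0,1$, the words $\rho_i(\ell)$ and $\rho_i(r)$ are equal, or one is obtained from the other by a rule of $S_0$. For forward rules $\rho_i(\ell)\Tos\rho_i(r)$.
\end{quote}

Each tape letter and each backward worker $y$ has a \emph{spent} copy $\ov y$. For a forward worker put $\ov q=\ov{[q]}$, and for words put $\ov{y_1\cdots y_n}=\ov{y_n}\cdots\ov{y_1}$ and $\ov0=0$. The \emph{spent rules} are the rules $\ov\ell\to\ov r$, where $\ell\to r$ is a backward rule, except that for a restart we take $\ov\ell\to e$. Here $e$ is a new letter, the \emph{eraser}.

\begin{lemma}\label{lem:undo}
If $\ell\to r$ is a worker rule then $\ov\ell$ and $\ov r$ are joinable by spent rules. Moreover $\ov{\sigma_b}\Tos e$.
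\end{lemma}

\begin{proof}
If $r$ is an output then the spent worker in $\ov r$ reads the rest of $\ov r$ letter by letter. It completes no other output on the way, since the name determines the output. So $\ov r\Tos\ov\ell$ for forward rules and restarts, and $\ov{\sigma_b}\Tos e$. For the other backward rules $\ov\ell\To\ov r$. For $\no\,\rt\to[\no]\,\rt$ we have $\ov\ell=\ov r$.
\end{proof}

\subsection{The system $S$}

We need some further letters: \emph{tokens} $\tl,\tr$, \emph{signals} $s_0,s_1$, \emph{walls} $K_0,K_1,K_2$ and \emph{fronts} $E_0,E_1,E_0',E_1'$. Workers, tokens, signals and tape letters other than $\rt$ are called \emph{live}. The system $S$ consists of $S_0$, the worker rules, the spent rules and the four groups of rules below.

First, the worker is created and a wall moves to the left, copying the word onto the tape. The runner $g$ becomes a token. Here $a\in A$, $b\in B$, $c\in C$ and $i=0,1$.
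\begin{gather}
f\,\Ri_b\to K_0\,\sigma_b,\label{r:seal}\\
cK_i\to K_i\tilde c,\quad \gl K_0\to K_1\tl,\quad \gr K_0\to K_1\tr,\quad \Le_aK_1\to K_2\,\lt\,\tilde\Le_a.\label{r:wall}
\end{gather}

Second, the chase continues. Here $d$ is interior, $q$ is a right facing worker and $p$ is a left facing worker.
\begin{gather}
\tr d\to d\tr,\quad d\tl\to\tl d,\quad \tr\rt\to\tl\rt,\quad \lt\tl\to\lt\tr,\notag\\
q\tl\to\tl q,\quad \tr p\to p\tr,\label{r:token}\\
\tr q\to s_0q,\quad p\tl\to ps_0,\qquad q\tr\to qs_1,\quad \tl p\to s_1p.\label{r:catch}
\end{gather}

Third, the outcome is carried to the right end. From there a front moves to the left and releases the corresponding reading, leaving a spent copy of the tape. In \eqref{r:signal} and \eqref{r:commute} the letter $y$ is live and $x$ is spent. In \eqref{r:release} the letter $y$ is a live tape letter or a worker, with $j=0$ if $y$ is or contains a switch and $j=i$ otherwise. In \eqref{r:kill} the letter $y$ is a token or signal.
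\begin{gather}
s_iy\to ys_i\quad(y\text{ not a token or signal}),\qquad s_i\rt\to\ov\rt E_i,\qquad \yes\,\rt\to\yes\,\ov\rt E_0,\label{r:signal}\\
yE_i\to\ov y\,E_j\,\rho_i(y),\qquad yE_i'\to E_j'\,\rho_i(y),\label{r:release}\\
yE_i\to E_i,\qquad yE_i'\to E_i',\label{r:kill}\\
yx\to xy.\label{r:commute}
\end{gather}

Fourth, if the spent copy is traced back to a start word then it is erased. Here $d$ is a tape letter, $y$ is live but not a worker, $j=1,2$ and $x$ is any letter.
\begin{gather}
e\,\ov d\to e,\qquad ey\to ye,\qquad eE_i\to E_i',\label{r:erase}\\
K_jE_i'\,x\to x.\label{r:end}
\end{gather}

\subsection{Types}\label{sec:types}

We add types $(p_0,p_1,\alpha,\beta,\gamma)$. Each $p_i$ is a type of $S_0$ or the symbol $\bot$, which stands for an undefined value, $\alpha\in\{0,1,2\}$ and $\beta,\gamma\in\{0,1\}$. The letters of $\Sigma_0$ are not defined on the new types. The walls lead from old types to new ones:
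\[
\ty H\cdot K_0=(\ty F,\ty F,0,1,1),\quad
\ty F\cdot K_1=(\ty F,\ty F,0,0,1),\quad
\ty L\cdot K_2=(\ty L,\ty L,0,0,1).
\]
Live letters, spent letters and $e$ act on the new types as follows. Components which are not mentioned are unchanged.
\begin{enumerate}[(T1)]
\item A live tape letter or worker $y$ sends $(p_0,p_1)$ to $(p_0\cdot\rho_0(y),\,p_j\cdot\rho_1(y))$, where $j=0$ if $y$ is or contains a switch and $j=1$ otherwise.
\item A worker requires $\alpha=0$ and sets $\alpha=1$. A spent worker or $e$ requires $\alpha=0$ and sets $\alpha=2$.
\item A token or signal requires $\beta=0$ and sets $\beta=1$.
\item The letter $\lt$ requires $p_0=\ty L$ and $\alpha\neq1$, and sets $\gamma=1$. Workers, and interior letters other than copies, set $\gamma=0$. The workers $q_0$ and $[q_0z]$, including $[q_0]$, require $\gamma=1$.
\end{enumerate}
The remaining letters lead back to old types. The letter $\rt$ sends $(\ty R,\ty R,1,1,\gamma)$ to $\ty R$. If $p_i\neq\bot$ then $(p_0,p_1,\alpha,\beta,\gamma)$ is sent to $p_i$ by $E_i$ when $\alpha\neq0$, and by $E_i'$ when $\alpha=0$.

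With these maps $S$ is a typed system. For worker rules the components $p_0,p_1$ are preserved because of (W), as both sides of a rule of $S_0$ induce the same partial map. The requirement $\gamma=1$ is preserved since $q_0$ moves only over copies and is entered only from itself or by a restart. For \eqref{r:release} the condition is (T1), and the other rules are checked directly.

Fix a type on which an admissible word is defined. The letters outside $\Sigma_0$ then fall into factors, which we call \emph{capsules}. A capsule runs from a wall to the next $\rt$ or front, unless it is cut short by an end of the word. We shall use the following consequences of the definitions.
\begin{itemize}
\item A capsule contains at most one letter which is a worker, a spent worker or $e$, and at most one token or signal.
\item If a capsule ends with $\rt$ then it contains neither $e$ nor a spent worker, and there is a worker between each $\lt$ and $\rt$.
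\item If only tokens lie between a tape letter $d$ and a following $q_0$ then $d$ is a copy or $\lt$, so there is a rule for $dq_0$.
\end{itemize}

\section{Convergence}\label{sec:convergence}

\subsection{Local confluence}

In this subsection the maps $\lambda_a$ and $\mu_b$ are not assumed to commute. Let $z$ be a word of live tape letters and workers, and let $j=0$ if $z$ contains a switch and $j=i$ otherwise. The rules \eqref{r:signal}, \eqref{r:release} and \eqref{r:commute} give
\begin{equation}\label{eq:release}
zE_i\Tos\ov z\,E_j\,\rho_i(z),\qquad z\,s_i\,\rt\Tos\ov{z\rt}\,E_j\,\rho_i(z).
\end{equation}

\begin{lemma}\label{lem:release}
Let $\ell\to r$ be a worker rule and $i\in\{0,1\}$.
\begin{enumerate}[1)]
\item If $\ell$ does not end with $\rt$ then $\ell E_i$ and $rE_i$ are joinable.
\item Insert $s_i$ anywhere in $\ell$ and anywhere in $r$, but not after $\rt$. The resulting words are joinable.
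\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $r\neq0$. By \eqref{eq:release} and (W), the words in 1) reduce to $\ov\ell E_j\rho_i(\ell)$ and $\ov rE_j\rho_i(r)$, with the same $j$. These are joinable by Lemma \ref{lem:undo} and (W). In 2) move the signal to the right. If $\ell$ ends with $\rt$ we reach the same two words, and otherwise we reach $\ell s_i$ and $rs_i$. If $r=0$ then $\ell$ and $\ov\ell$ both reduce to $0$, and the same derivations apply.
\end{proof}

\begin{lemma}\label{lem:start}
For $b\in B$ we have $\gl f\,\Ri_b\Tos m_L\Ri_\eps b_R$ and $\gr K_0\sigma_b\Tos m_R\Ri_b$.
\end{lemma}

\begin{proof}
We have $\gl f\Ri_b\To\gl K_0\sigma_b\To K_1\tl\sigma_b\To K_1s_1\sigma_b$. In $K_1\tr\sigma_b$ the token passes $q_0$, turns at $\rt$ and catches $q_0$, producing $s_0$. With $i=1$ and $i=0$ respectively, \eqref{eq:release} and Lemma \ref{lem:undo} lead on to
\[
K_1\ov{\sigma_b}E_i\rho_i(\sigma_b)\Tos K_1eE_i\rho_i(\sigma_b)\To K_1E_i'\rho_i(\sigma_b)\To\rho_i(\sigma_b).\qedhere
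\]
\end{proof}

\begin{proposition}\label{prop:local}
Every admissible critical word of $S$ resolves.
\end{proposition}

\begin{proof}
No left-hand side contains another. An overlap in the last letter of \eqref{r:end} resolves at once, as this letter is arbitrary. We list the other critical words, using the restrictions of Section \ref{sec:types}.

\emph{1. Words over $\Sigma_0$.} By Lemma \ref{lem:basic} it remains to consider $f\Ri b_R$ and the new word $\gr f\Ri_b$. Both resolve by Lemma \ref{lem:start}.

\emph{2. Words containing a wall.} The type before $K_0$ is $\ty H$ and the type before $K_1$ is $\ty F$. So the words are
\[
\gr cK_0,\quad c\gl K_0,\quad \Le_a\gl K_0,\quad cK_1E_i'x,\quad \Le_aK_1E_i'x.
\]
They resolve, respectively, to
\[
K_1\tilde c\tr,\quad K_1\tl\tilde c,\quad K_2\lt\tilde\Le_a\tr,\quad cx,\quad \Le_ax.
\]

\emph{3. A token, a worker and a tape letter.} Let $q$ face right and $p$ face left. The words are
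\[
qd\tl,\quad \tr dp,\quad \tr qd,\quad dp\tl,\quad q\tr d,\quad d\tl p.
\]
Suppose first that $qd\neq\yes\,\rt$. Then in each case there is a worker rule $\ell\to r$ with $\ell=qd$ or $\ell=dp$. In the first two words $d$ is interior, and the token passes over both $\ell$ and $r$. They resolve to $\tl r$ and $r\tr$.

In each of the other four words one of the two steps is \eqref{r:catch}, and gives $\ell$ with a signal inserted. After the other step, the letter which is behind follows the one which has moved, and catches it. This gives $r$ with the same signal inserted, or $0$ if $r=0$. For $d$ interior this is immediate. For $d=\rt$ and $r=q'v\rt$ we have
\[
\tr q'v\rt\To q'\tr v\rt\Tos q'\tl v\rt\To q's_0v\rt,\qquad
q\tl\rt\To\tl q\rt\To\tl q'v\rt\To s_1q'v\rt,
\]
and the case $d=\lt$ is symmetric. Now apply Lemma \ref{lem:release}, 2).

The words $\tr\,\yes\,\rt$ and $\yes\,\tr\rt$ resolve to $\ov\rt\;\ov\yes\,E_0$. Here we use \eqref{r:kill} and the fact that $\yes$ is a switch.

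\emph{4. Words $s_i\ell$, where $\ell$ consists of a worker and a tape letter.} If $\ell=\yes\,\rt$ then both sides reduce to $\ov\rt\;\ov\yes\,E_0$. Otherwise use Lemma \ref{lem:release}, 2).

\emph{5. Words $\ell E_i$ and $\ell E_i'$, where $\ell$ consists of two live letters.} If $\ell\to r$ is a worker rule then the front is $E_i$, and we use Lemma \ref{lem:release}, 1). Otherwise $\ell$ and $r$ differ only in a token or signal, which the front deletes.

\emph{6. Words $\ell x$, where $\ell$ consists of two live letters and $x$ is spent.} These resolve to $xr$.

\emph{7. Words $y\ell$, where $y$ is live and $\ell\to r$ is a spent rule.} These resolve to $ry$, unless $r=e$. In that case $y$ is not a worker and they resolve to $ye$.

\emph{8. Words $e\ell$.} The left-hand side $\ell$ contains no worker, spent worker, $\rt$ or $E_i'$. If it consists of two live letters then the word resolves to $re$. If $\ell=y\ov d$ then it resolves to $ye$. If $\ell=yE_i$ then it resolves to the right-hand side of the rule for $yE_i'$.
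\end{proof}

\subsection{Termination}

From now on assume that $\lambda_a\mu_b=\mu_b\lambda_a$, for all $a\in A$ and $b\in B$. Rules with right-hand side $0$ are disregarded.

\begin{lemma}\label{lem:worker}
The following hold.
\begin{enumerate}[1)]
\item Started on $\lt\,\tilde\Le_a\,\tilde w\,\sigma_b$, where $w\in C^*$, the worker makes only forward steps and reaches $\yes\,\rt$.
\item Started on any admissible word $\lt z\rt$, where $z$ consists of interior letters and a worker, it makes finitely many steps.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The two tracks hold the words of Lemma \ref{lem:basic}, 3). At the end of stage I they hold the same word, because the maps commute. At the end of stage II they agree pair by pair, so the comparison succeeds.

2) Suppose that the worker is a forward one. If it is $\yes$ or $\no$, or if the tape contains $\#$, then it reaches $\yes\,\rt$ or $\no\,\rt$ within three sweeps. Otherwise both tracks hold words leading from $\ty L$ to $\ty R$. These are admissible, so stage I ends by Lemma \ref{lem:basic}, 1). Stages II and III end as well, and again we reach $\yes\,\rt$ or $\no\,\rt$. In the first case the worker stops, and in the second it becomes a backward worker.

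Each time a backward worker completes the output of a forward rule, the word (with $[z]$ read as $z$) becomes shorter. So after finitely many steps it stops or restarts. After a restart the word is $\lt z'\sigma_b$, and $z'$ consists of copies, by (T4). As the readings lead from $\ty L$ to $\ty R$ we have $z'=\tilde\Le_a\tilde w$, and 1) applies.
\end{proof}

Every step of $S$ which uses neither $S_0$ nor \eqref{r:seal} belongs to a capsule. (A step \eqref{r:end} belongs to the capsule it removes.)

\begin{lemma}\label{lem:capsule}
In a derivation from an admissible word, each capsule makes only finitely many steps.
\end{lemma}

\begin{proof}
Only letters $b_R$ can follow $f\Ri_b$, so a capsule is never created to the left of an existing one. By induction we may therefore suppose that all capsules to the left of the given one have made their last step.

If the capsule begins with $K_0$ or $K_1$ then the maximal word over $\Sigma_0$ which precedes it passes only through the types $\ty L$, $\ty F$ and $\ty H$. No rule lengthens such a word, so the rules \eqref{r:wall} are used finitely often. Consider the derivation after their last use.

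A sweep of the worker is finite, since it writes only behind itself. So if it does not lie between $\lt$ and $\rt$, or once $\rt$ has been replaced, it makes finitely many steps. While it lies between $\lt$ and $\rt$ we may apply Lemma \ref{lem:worker}, 2), as tokens, signals and spent letters can only delay it. Thus there are finitely many worker steps.

After the last of these a token cannot turn round indefinitely. Indeed, there is a worker between the two ends at which it would turn, and it cannot pass this worker in both directions. The rules \eqref{r:catch} and the last two rules of \eqref{r:signal} are used at most once each. The rules \eqref{r:release} and \eqref{r:kill} use up live letters. No spent rule increases length, and of any two successive spent steps at least one decreases it. The remaining rules shorten the capsule, move a signal or $e$ to the right, or move a spent letter to the left.
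\end{proof}

\begin{proposition}\label{prop:term}
If the maps commute then $S$ is terminating.
\end{proposition}

\begin{proof}
Consider a derivation from an admissible word. By Lemma \ref{lem:capsule} we may pass to a point after which the capsules of the initial word make no steps. Call the other capsules \emph{new}. The worker of a new capsule follows an initial part of a run as in Lemma \ref{lem:worker}, 1), so it makes only forward steps.

We give a weight to each new capsule. Let $z$ be the word formed by its tape letters and worker, omitting all spent letters. If the capsule ends with $E_i$ or $E_i'$ then take the weight of $\rho_i(z)$. If it ends with $\rt$ then take the larger of the weights of $\rho_0(z)$ and $\rho_1(z)$. Subtract $5$ if the capsule begins with $K_0$. Such a capsule contains no token, signal or $\lt$, so its worker is still in the first sweep. Both readings of $\sigma_b$ have weight $7$, so the capsule has weight $2$. In particular all weights are non-negative.

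Add the weights of the new capsules to those of the letters of $\Sigma_0$ in the word. No step increases this sum. For worker steps this follows from (W) and Lemma \ref{lem:basic}, 1). When $K_0$ becomes $K_1$ a letter of weight at least $5$ disappears. The other capsule steps transfer weight into or out of the capsule, replace a maximum by one of its terms, or change nothing. The rule \eqref{r:seal} replaces weight $3$ by weight $2$. Hence it is used finitely often.

By Lemma \ref{lem:capsule}, from some point on only rules of $S_0$ are used. They are applied within finitely many admissible words over $\Sigma_0$, so the derivation is finite by Lemma \ref{lem:basic}, 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Add to $S$ a type $\ty O$, the letters of $A\cup B$, each sending $\ty O$ to $\ty O$, and two letters $\langle$ and $\rangle$ sending $\ty O$ to $\ty L$ and $\ty R$ to $\ty O$. Add the rules
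\[
a\,\langle\ \to\ \langle\,a_L\quad(a\in A),\qquad \rangle\,b\ \to\ b_R\,\rangle\quad(b\in B)
\]
and, if $A\cap B\neq\emptyset$, the rule $\rangle\,\langle\ \to0$. Call the resulting typed system $R$. The only new critical words are $\rangle\,a\,\langle$ with $a\in A\cap B$, and they resolve to $0$. The two displayed rules use up letters of $A\cup B$, which no rule creates, so $R$ is terminating whenever $S$ is.

Take the system $R^\sharp$, and let $\theta(w)$ be the path from $\ty O$ labelled $\langle\,\Le\,w\,\Ri\,\rangle$. Statements 1) and 3) follow from Lemma \ref{lem:types} and Propositions \ref{prop:local} and \ref{prop:term}. Statement 2) follows from \eqref{eq:act}, and 4) from the list of left-hand sides. Every step of the construction is effective.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Embedding theorems}

An \emph{$(A,B)$-biset} is a set $X$ with a left action of $A^*$ and a right action of $B^*$ which commute. It is \emph{computable} if there is a map from some $C^*$ onto $X$, with $C$ finite, such that equality in $X$ is decidable and the actions are computable on representatives.

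In this case let $w_x$ be the length-lexicographically least representative of $x\in X$. If $w$ represents $x$, put $\lambda_a(w)=w_{ax}$ and $\mu_b(w)=w_{xb}$. These maps are recursive and commute. Writing $\theta(x)$ for $\theta(w_x)$, we obtain the following from Theorem \ref{thm:main}.

\begin{corollary}\label{cor:biset}
Let $X$ be a computable $(A,B)$-biset. There are a monoid $N\supseteq(A\cup B)^*$ with a finite convergent presentation and an injection $\theta:X\to N$ such that $u\,\theta(x)\,v=\theta(uxv)$, for all $u\in A^*$, $x\in X$ and $v\in B^*$.
\end{corollary}

\begin{definition}
Let $A$, $B$ and $Q\neq\emptyset$ be disjoint finite sets. A \emph{machine monoid} is a monoid with generators $A\cup Q\cup B$ and a set of defining relations, not necessarily finite, both sides of each of which lie in $A^*QB^*$.
\end{definition}

The instructions of a Turing machine, deterministic or not, give such a presentation in the manner of Post \cite{Po}, when separate copies of the tape alphabet are used on the two sides of the head.

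\begin{theorem}\label{thm:machine}
A machine monoid has decidable word problem if and only if it embeds in a monoid with a finite convergent presentation.
\end{theorem}

\begin{proof}
Only one direction needs proof. Let $M$ be a machine monoid with decidable word problem and let $X$ be the image of $A^*QB^*$ in $M$. This is a computable $(A,B)$-biset. (Take $C=A\cup Q\cup B$ and let the words outside $A^*QB^*$ represent some fixed element.) Let $N$ and $\theta$ be as in Corollary \ref{cor:biset}. Fixing the letters of $A\cup B$ and sending $q\in Q$ to $\theta(q)$ respects the defining relations, so it gives a homomorphism $M\to N$.

Every element of $M$ is a product of letters of $A\cup B$ and elements of $X$ which has no factor $ax$ or $xb$, where $a\in A$, $x\in X$ and $b\in B$. By Theorem \ref{thm:main}, 4), distinct products of this kind are sent to distinct irreducible words. So the homomorphism is injective.
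\end{proof}

For an arbitrary monoid we have the following.

\begin{corollary}\label{cor:central}
Let $M$ be a monoid generated by a finite set $A$. The following are equivalent.
\begin{enumerate}[1)]
\item $M$ has decidable word problem.
\item There are a monoid $N\supseteq A^*$ with a finite convergent presentation and an element $z\in N$, commuting with every letter of $A$, such that for $u,v\in A^*$ we have $uz=vz$ in $N$ if and only if $u=v$ in $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given 1), apply Corollary \ref{cor:biset} to the $(A,A)$-biset $M$ and put $z=\theta(1)$. Then $uz=\theta(u)=zu$. The converse is clear.
\end{proof}

\subsection{Criteria for confluence}

Confluence is decidable for finite systems which are known to terminate. There are also effective sufficient conditions which make no use of termination, such as Huet's conditions on critical pairs \cite{Hu}. One might hope for a condition of this kind general enough to apply to all finite convergent systems. There is none.

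Say that a system has \emph{unique normal forms} if no two distinct irreducible words are equivalent. Every confluent system has this property.

\begin{theorem}\label{thm:criteria}
Let $\mathcal C$ be a recursively enumerable class of finite string rewriting systems, all of which have unique normal forms. Then some finite convergent system does not belong to $\mathcal C$.
\end{theorem}

\begin{proof}
Take $A=\{a\}$, $B=\{b\}$ and $C=\{c\}$. Given a Turing machine $T$, let $\lambda_a(w)=wc$. Let $\mu_b(w)=\eps$ if $T$ halts on the empty input within $|w|$ steps, and $\mu_b(w)=w$ otherwise. Let $R_T$ be the system of Theorem \ref{thm:main}.

If $T$ does not halt then $\mu_b$ is the identity, and $R_T$ is convergent. If $T$ halts and $w$ is long enough then $a\,\theta(w)\,b$ reduces to both $\theta(c)$ and $\theta(\eps)$, so $R_T\notin\mathcal C$. If $\mathcal C$ contained all finite convergent systems then we could enumerate the machines which do not halt.
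\end{proof}

For instance, if ZFC is consistent then there is a finite convergent system whose confluence cannot be proved in ZFC. To see this let $\mathcal C$ be the class of provably confluent systems. They have unique normal forms, because a failure of this property is witnessed by a finite computation.

The element $z$ of Corollary \ref{cor:central} satisfies $z^2=0$ when $A\neq\emptyset$. If it were idempotent instead then $u\mapsto uz$ would embed $M$ in $N$ as a subsemigroup. Our argument does not give this. It relies on there being just two competing letters, and a product of several words $\theta(w)$ gives rise to arbitrarily long chains of competing computations.

\begin{problem}
Can the element $z$ in Corollary \ref{cor:central} be chosen to be idempotent?
\end{problem}

\end{document}
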